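# Faults of the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-reversal symmetry of $\mathrm{SLE}_\kappa$, $\kappa\in(0,4]$, yields a coupling of two Gaussian free fields whose difference is constant on either side of a curve and jumps by $c=\pi\sqrt\kappa$ across it. We ask how small the set of such jumps can be in an *arbitrary* coupling of two free fields, with no assumption of locality, Markov property or conformal invariance.

For $c\ge2\pi$, we show that the least possible Hausdorff dimension is exactly $2-2\pi^2/c^2$. In particular, $\mathrm{SLE}_4$ is optimal. For $c\le 2\pi$, we show that the least dimension exceeds $1$ by a quantity of order $c^4$. Thus the jump set is always fractal, but for small $\kappa$ it can be much smoother than $\mathrm{SLE}_\kappa$, whose dimension is $1+c^2/(8\pi^2)$. The couplings which show this use no complex analysis, and they exist for log-correlated fields in every dimension $d\geq 2$.

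## 1 Introduction

Let $h$ be a Gaussian free field (GFF) on a planar domain. By the Cameron–Martin theorem, adding a deterministic step function to $h$ makes its law singular, since a step has infinite Dirichlet energy. The work of Miller and Sheffield on time reversal shows that a *random* step function can behave differently.

They proved that $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is reversible for $\kappa\in(0,4)$, and drew the following consequence [MS16, Section 8.1]. Two GFFs on a strip, with suitable constant boundary values on its two sides, can be coupled so that their difference equals $\pi\sqrt\kappa/2$ to the left of a random curve and $-\pi\sqrt\kappa/2$ to its right. The curve is a flow line of both fields, run in opposite directions, and it has dimension $1+\kappa/8$ [Bef08]. The level line of [SS13] gives the same picture for $\kappa=4$.

We call such a curve a *fault*, and the size of the jump its *throw*. These reversal couplings give faults of throw $c\in(0,2\pi]$ and dimension
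$$1+\frac{c^2}{8\pi^2}. \tag{1.1}$$
They depend on exact identities for SLE, so it is not clear which of their features are forced by the free field itself. Must a fault be rough? Is SLE the smoothest possible one? Do faults exist in higher dimensions, where there is no SLE? This article answers these three questions.

### 1.1 Main results

By a GFF on a bounded Jordan domain $D$ we mean a zero-boundary GFF, with covariance $-\log|z-w|+O(1)$, plus a deterministic harmonic function.

**Definition 1.1.** Let $h,\tilde h$ be GFFs on $D$, defined on the same probability space. We say that they have a *fault of throw* $c>0$ when
$$\tilde h-h=a+c\,\mathbf 1_U$$
as distributions, for some $a\in\mathbf R$ and some Borel set $U\subseteq D$ such that both $U$ and $D\setminus U$ have positive area. The *fault* is the set $A$ of points of $D$ all of whose neighborhoods meet both $U$ and $D\setminus U$ in positive area.

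The fault is nonempty and relatively closed, and $\tilde h-h$ is locally constant off it. Both $a$ and $U$ may depend on the fields in any way. Let $\mathfrak d(c)$ be the infimum of the numbers $t$ for which some coupling has, with positive probability, a fault of throw $c$ and Hausdorff dimension at most $t$.

Our first result determines $\mathfrak d(c)$ for large throws.

**Theorem 1.2.** *Let $c>\sqrt2\,\pi$. In every coupling of two GFFs, almost surely, any fault of throw $c$ has Hausdorff dimension at least $2-2\pi^2/c^2$. This bound is attained when $c\ge2\pi$, so that*
$$\mathfrak d(c)=2-\frac{2\pi^2}{c^2}\qquad\text{for}\quad c\ge 2\pi .$$

At $c=\pi\sqrt\kappa$, the difference between (1.1) and this bound is $(\kappa-4)^2/(8\kappa)$. Thus no fault of throw $2\pi$ has smaller dimension than $\mathrm{SLE}_4$, and the reversal coupling is optimal to first order as $\kappa\uparrow4$. One might guess that it is optimal for every $\kappa\le4$. Our second result shows that this is false, and identifies the correct order.

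**Theorem 1.3.** *There is an absolute constant $K$ such that*
$$1+\frac{c^4}{K}\le\mathfrak d(c)\le 1+Kc^4\qquad\text{for all}\quad c\in(0,2\pi].$$

The upper bound is a special case of a construction which works in any dimension. Let $X$ be a centered Gaussian random distribution on an open set $D\subseteq\mathbf R^d$ containing $\overline{B(0,2)}$. Assume that for some $K_0$,
$$|(g,\psi)|\le K_0\|g\|_{H^{d/2}}\operatorname{Var}(X,\psi)^{1/2}\quad\text{for all } g\in C_0^\infty(B(0,2)),\ \psi\in C_0^\infty(D). \tag{1.2}$$
This holds for the zero-boundary GFF when $d=2$. It also holds for the log-correlated field on $\mathbf R^d$ [DRSV17], with the additive constant fixed by an average taken away from $B(0,2)$.

**Theorem 1.4.** *Let $d\ge2$ and assume (1.2). There are $c_0,K>0$, depending only on $d$ and $K_0$, such that the following holds for $c\le c_0$. There are two fields $X,\tilde X$ with the given law such that*
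$$\tilde X-X=\sigma c\,\mathbf 1_U .$$
*Here $\sigma\in\{-1,0,1\}$ is nonzero with positive probability, and $U\subset B(0,3/2)$ is the image of the unit ball under a random homeomorphism of $\mathbf R^d$. Almost surely, $\partial U$ has upper Minkowski dimension at most $d-1+Kc^{4/(d-1)}$.*

Theorem 1.2 is a removability argument. Imaginary chaos with parameter $2\pi/c$ does not see a jump of size $c$ across a small set, yet it determines the field.

Theorem 1.3 takes most of the work. For the upper bound, we build a random snowflake whose indicator function is the limit of a martingale with bounded Cameron–Martin increments, and write this martingale as a difference of two Gaussian fields. For the lower bound, we first show that, near every point, a fault fails to follow any smooth arc closely at most scales. A variational argument then converts this into a dimension estimate.

We do not determine $\mathfrak d(c)$ exactly for $c<2\pi$. Nor do we prove that the optimal coupling is unique for $c\geq 2\pi$, or that the exponent in Theorem 1.4 is sharp for $d\ge3$.

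### 1.2 Relation to previous work

The faults known to us from earlier work are local sets of the field: flow lines [MS16], level lines [SS13], and the two-valued sets of Aru, Sepúlveda and Werner [ASW19]. As far as we know, the extremal problem over all couplings has not been studied, and no faults were known for $d\ge3$.

Theorem 1.2 rests on the regularity theorem of Junnila, Saksman and Webb [JSW20] and the reconstruction theorem of Aru and Junnila [AJ21]. Schoug, Sepúlveda and Viklund [SSV22] used imaginary chaos to compute the dimension of the two-valued sets, and their result supplies the optimal examples. Garban and Sepúlveda [GS24] studied the related lattice question of whether a GFF can be recovered from its values modulo $c$.

The functional of Section 5 is a weighted form of that of Chan and Esedoḡlu [CE05]. The principle that non-flatness forces dimension greater than $1$ goes back to Bishop and Jones [BJ97]. The comparison between the entropy of curves and a Gaussian energy is in the spirit of [DW23]. Completing a stochastic integral to a Gaussian, as in Lemma 4.1, is a known device; see [EMZ20] for related uses of martingale embeddings.

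### 1.3 Outline

Section 2 states the results that we quote and explains the two exponents informally. We prove Theorem 1.2 in Section 3 and Theorem 1.4 in Section 4. Section 5 contains the estimates for the lower bound in Theorem 1.3, and we complete the proof of that theorem in Section 6.

## 2 Preliminaries

### 2.1 The Gaussian free field

Write $\|g\|_\nabla^2=\frac1{2\pi}\int|\nabla g|^2$. The zero-boundary GFF satisfies
$$\operatorname{Var}(h,\psi)=\sup\{(g,\psi)^2: g\in C_0^\infty(D),\ \|g\|_\nabla\le1\}.$$
In particular, if $\psi=\operatorname{div}V$ for a compactly supported vector field $V$, then
$$\operatorname{Var}(h,\psi)\le2\pi\|V\|_{L^2}^2. \tag{2.1}$$
The field lies in $H^{-s}_{\rm loc}$ for every $s>0$, so it can be paired pathwise with indicator functions of polygons.

On an open set whose closure lies in $D$, adding a function which is smooth in $D$ changes the law of $h$ to an equivalent one. Almost sure local statements therefore pass from the zero-boundary GFF to every GFF on $D$.

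### 2.2 Imaginary chaos and two-valued sets

Let $h$ be a zero-boundary GFF, and let $h_\epsilon$ be its convolution with a smooth, compactly supported, radial approximate identity. We write $\mathcal B^s_{p,q}$ for the Besov spaces.

**Theorem 2.1** ([JSW20, AJ21]). *Let $0<\beta<\sqrt2$ and let $B$ be a disk with $\overline B\subset D$. Then $\exp(i\beta h_\epsilon+\frac{\beta^2}2\mathbf E h_\epsilon^2)$ converges in probability, as a distribution on $B$, to a limit $M(h)$. Almost surely $M(h)\in\mathcal B^{-s}_{\infty,\infty,\rm loc}(B)$ for all $s>\beta^2/2$. Moreover, there is a measurable map $F$ with $F(M(h))=\nabla h|_B$ almost surely.*

We regard $M(h)$ as the almost sure limit along a fixed sequence $\epsilon_j\to0$. It is then defined for every GFF on $D$, and $M(h+t)=e^{i\beta t}M(h)$ for $t\in\mathbf R$.

**Theorem 2.2** ([ASW19, SSV22]). *For $b\ge\pi/2$ there is a random closed set $\mathbb A$ and a decomposition $h=h^{\mathbb A}+h_{\mathbb A}$ with the following properties. The function $h_{\mathbb A}$ is constant and equal to $b$ or $-b$ on each component of $D\setminus\mathbb A$. Given $(\mathbb A,h_{\mathbb A})$, the field $h^{\mathbb A}$ is a zero-boundary GFF on $D\setminus\mathbb A$. Almost surely $\mathbb A\cap D$ has Hausdorff dimension $2-\pi^2/(8b^2)$.*

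### 2.3 Where the exponents come from

This subsection is heuristic and is not used in the proofs.

The circle averages of $h$ and $\tilde h$ about a point are Brownian motions in logarithmic scale. Once the circle is too small to meet the fault, their difference sits at an endpoint of an interval of length $c$. The fastest way to get there is for each to mirror the other. The difference has then failed to arrive by time $\log(1/r)$ with probability about $r^{2\pi^2/c^2}$. This is the exponent in Theorem 1.2.

For small $c$ there is a stronger obstruction. Suppose that a fault stays within distance $w$ of a segment of length $\ell$. Compare the averages of a field over strips of width of order $w$ on the two sides of the segment. For a GFF, their difference has standard deviation of order $(w/\ell)^{1/2}$. For $\tilde h-h$ it is about $c$. So we need $w/\ell\gtrsim c^2$. A curve which bends by an angle $\alpha$ at every scale has dimension $1+\Theta(\alpha^2)$, and $\alpha=c^2$ gives the exponent in Theorem 1.3.

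## 3 Large throws

We begin with a standard removability lemma. We write $\mathcal H^s$ for Hausdorff measure.

**Lemma 3.1.** *Let $0<s<1$, and let $A$ be a relatively closed subset of a disk $B$ with $\mathcal H^{2-s}(A)=0$. If $\nu\in\mathcal B^{-s}_{\infty,\infty,\rm loc}(B)$ vanishes off $A$, then $\nu=0$.*

*Proof.* Multiplying by a cutoff, we may assume that $\nu\in\mathcal B^{-s}_{\infty,\infty}(\mathbf R^2)$ has compact support in $A$. Cover a neighborhood of this support by finitely many dyadic squares with disjoint interiors and sides $\ell_i\le1$, with $\sum\ell_i^{2-s}$ arbitrarily small.

By [HP70, Lemma 3.1], there are smooth functions $\varphi_i$, supported in the $3/2$-dilates of the squares, which sum to $1$ on their union and satisfy $|\varphi_i|\le C$ and $|\nabla\varphi_i|\le C/\ell_i$. For a test function $g$, interpolation between $L^1$ and $W^{1,1}$ gives $\|g\varphi_i\|_{\mathcal B^s_{1,1}}\le C_g\ell_i^{2-s}$. By duality, $|\nu(g)|\le C_{g,\nu}\sum\ell_i^{2-s}$, and the lemma follows. ∎

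*Proof of Theorem 1.2.* Put $\beta=2\pi/c<\sqrt2$. Fix a disk $B$ with rational center and radius and with $\overline B\subset D$. Write $M=M(h)$ and $\tilde M=M(\tilde h)$.

For each fixed $\theta\in\mathbf R$, Theorem 2.1 and absolute continuity, applied to $h+\theta/\beta$ and $\tilde h+\theta/\beta$, show that almost surely
$$F(e^{i\theta}M)=\nabla h|_B\qquad\text{and}\qquad F(e^{i\theta}\tilde M)=\nabla\tilde h|_B. \tag{3.1}$$
By Fubini's theorem, almost surely (3.1) holds for almost every $\theta$. We work on this event, and on the event that both chaoses exist and have the regularity in Theorem 2.1, for all of the countably many $B$.

Suppose that there is a fault $A$ of throw $c$ and dimension less than $2-\beta^2/2$. Choose $B$ which meets $A$. On a compact subset of $B\setminus A$ we have $\tilde h_\epsilon-h_\epsilon\in\{a,a+c\}$ for small $\epsilon$. Since $\beta c=2\pi$, the distribution $\tilde M-e^{i\beta a}M$ vanishes off $A$. By Lemma 3.1, with $s$ slightly larger than $\beta^2/2$, it vanishes on $B$.

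Choose $\theta$ so that (3.1) holds at both $\theta$ and $\theta+\beta a$. Then
$$\nabla\tilde h|_B=F(e^{i\theta}\tilde M)=F(e^{i(\theta+\beta a)}M)=\nabla h|_B .$$
So $\mathbf 1_U$ is almost everywhere constant on $B$, which contradicts $A\cap B\neq\emptyset$. This proves the lower bound.

Now let $c\ge2\pi$. Apply Theorem 2.2 with $b=c/4$, and set $\tilde h=h^{\mathbb A}-h_{\mathbb A}$. The conditional law of $h^{\mathbb A}$ is symmetric, so $-\tilde h$ has the law of $h$. Hence $\tilde h$ is a zero-boundary GFF, and $\tilde h-h=-2h_{\mathbb A}$ takes the values $\pm c/2$.

Both values occur with positive probability in the same sample. Otherwise $h_{\mathbb A}$ would be almost surely constant, and we would have $\operatorname{Var}(h,\psi)\ge b^2(\int\psi)^2$ for all $\psi$. This fails for suitable $\psi$ concentrated near $\partial D$. The resulting fault lies in $\mathbb A$, which has dimension $2-2\pi^2/c^2$. ∎

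## 4 Construction of thin faults

In this section we prove Theorem 1.4. Constants $C$ depend only on $d$ and $K_0$.

### 4.1 Splitting a martingale into two Gaussian fields

**Lemma 4.1.** *Let $\xi_1,\xi_2,\dots$ be independent, finite-dimensional, standard Gaussian vectors. Let $\Delta_n(\psi)$ be a measurable function of $\xi_1,\dots,\xi_n$ which is linear in $\psi\in C_0^\infty(D)$, is $C^1$ in $\xi_n$, and has mean zero given $\xi_1,\dots,\xi_{n-1}$. Suppose that*
$$|\nabla_{\xi_n}\Delta_n(\psi)|^2\le q_n(\psi),\qquad \sum_nq_n(\psi)\le\operatorname{Var}(X,\psi),$$
*for deterministic nonnegative quadratic forms $q_n$. Then on an enlarged probability space there are fields $X^+,X^-$, each with the law of $X$, such that $(X^+-X^-,\psi)=2\sum_n\Delta_n(\psi)$ almost surely for each $\psi$.*

*Proof.* Let $\mathsf H$ be the Hilbert space obtained from the test functions with squared norm $\operatorname{Var}(X,\psi)$. Write $q_n(\psi)=\langle T_n\psi,\psi\rangle$, so that $T_n\ge0$ and $\sum T_n\le I$. Realize $\xi_n$ as the value at time $1$ of a Brownian motion $\xi_n(t)$. The Clark–Ocone formula gives
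$$\Delta_n(\psi)=\int_0^1\Gamma_{n,t}\psi\cdot d\xi_n(t),\qquad \Gamma_{n,t}\psi=\mathbf E\big[\nabla_{\xi_n}\Delta_n(\psi)\,\big|\,\xi_1,\dots,\xi_{n-1},\xi_n(t)\big].$$
By Jensen's inequality, $\Gamma_{n,t}^*\Gamma_{n,t}\le T_n$. Let $\xi_n'$ be independent cylindrical Brownian motions on $\mathsf H$, and put
$$X_n^\pm(\psi)=\pm\Delta_n(\psi)+\int_0^1\big\langle(T_n-\Gamma_{n,t}^*\Gamma_{n,t})^{1/2}\psi,\,d\xi'_n(t)\big\rangle .$$
For either sign, this is the terminal value of a continuous martingale with quadratic variation $t\,q_n(\psi)$. So, given the earlier stages, it is a centered Gaussian with variance $q_n(\psi)$.

Let $X_0$ be an independent centered Gaussian process with covariance $I-\sum T_n$. Each of the processes $X^\pm=X_0+\sum_{n\ge1}X_n^\pm$ is linear in $\psi$ and Gaussian with the variance of $X$. Hence each is a version of $X$. ∎

### 4.2 A random snowflake

Fix a small $\alpha>0$, and set $r_n=2^{-n}/16$ and $w_n=\alpha r_n$. At stage $n$ we will move the boundary by a distance of order $w_n$, coherently over distances of order $r_n$. We need the displacement to be bounded and to have exactly the same law at every point.

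Let $\theta\colon\mathbf R^d\to[0,1]$ be smooth, supported in $(-1,1)^d$, and equal to $1$ on $[-\frac12,\frac12]^d$. Let $\xi^i_{n,j}$ be independent standard Gaussians, and let $\Phi$ be their distribution function. For $n\ge1$, define a vector field $v_n$ with coordinates
$$v_n^i(z)=w_n\cos\Big(2\pi\sum_{j\in\mathbf Z^d}\theta(z/r_n-j)\,\Phi(\xi^i_{n,j})\Big).$$
Deterministically,
$$|v_n|\le Cw_n,\qquad \|\nabla v_n\|\le C\alpha,\qquad\|\nabla^2v_n\|\le C\alpha/r_n. \tag{4.1}$$

For each $z$, at least one of the coefficients $\theta(z/r_n-j)$ equals $1$. The argument of the cosine is therefore uniform modulo $2\pi$. So $v_n(z)$ has the law of $w_n\eta$ for every $z$, where the coordinates of $\eta$ are cosines of independent uniform angles. In particular, $\mathbf Ev_n=0$ and $\mathbf E\nabla v_n=0$.

For small $\alpha$, the map $Y_n=\mathrm{id}+v_n$ is a diffeomorphism of $\mathbf R^d$. Let $U_0$ be the unit ball, and put
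$$Z_n=Y_1\circ\dots\circ Y_n,\qquad U_n=Z_n^{-1}(U_0)=Y_n^{-1}(U_{n-1}),\qquad\Sigma_n=\partial U_n .$$
Only finitely many of the variables $\xi^i_{n,j}$ can affect these sets at stage $n$. We collect them in a vector $\xi_n$.

**Lemma 4.2.** *The following hold if $\alpha$ is small enough, depending on $d$.*

1. *The maps $Z_n$ converge uniformly to a homeomorphism $Z$. If $U=Z^{-1}(U_0)$, then $\partial U$ lies within distance $Cw_n$ of $\Sigma_n$.*
2. *The area of $\Sigma_n$ in any cube of side $s\le2r_n$ is at most $Cs^{d-1}$. Its area in $B(x,r_n)$, for $x\in\Sigma_n$, is at least $r_n^{d-1}/C$.*
3. *Almost surely, $\partial U$ has upper Minkowski dimension at most $d-1+C\alpha^2$.*

*Proof.* By (4.1), we have $|Z_n-Z_{n-1}|\le C(1+C\alpha)^nw_n$ and $|Z_n^{-1}-Z_{n-1}^{-1}|\le Cw_n$. Both bounds are summable, so the maps and their inverses converge uniformly. This gives the first claim.

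For the second, let $F_n=|Z_n|^2-1$, whose zero set is $\Sigma_n$. We claim that within distance $r_n$ of $\Sigma_n$,
$$\nabla F_n\neq0\qquad\text{and}\qquad\|\nabla^2F_n\|\le\frac{|\nabla F_n|}{10r_n}. \tag{4.2}$$
This is immediate for $n=0$. The map $Y_n$ sends the $r_n$-neighborhood of $\Sigma_n$ into the $r_{n-1}$-neighborhood of $\Sigma_{n-1}$, and $F_n=F_{n-1}\circ Y_n$. The chain rule, (4.1) and the inductive hypothesis give
$$\frac{\|\nabla^2F_n\|}{|\nabla F_n|}\le\frac{1+C\alpha}{20r_n}+\frac{C\alpha}{r_n}\le\frac1{10r_n},$$
which proves (4.2).

By Gronwall's inequality, $|\nabla F_n(y)-\nabla F_n(x)|\le(e^{1/10}-1)|\nabla F_n(x)|$ for $x\in\Sigma_n$ and $y\in B(x,r_n)$. Thus $\Sigma_n\cap B(x,r_n)$ lies on a $1$-Lipschitz graph over the tangent plane at $x$, and its projection contains a ball of radius $r_n/4$. Both area bounds follow.

For the third claim, (4.1) gives $\nabla(Y_n^{-1})=I-\nabla v_n+O(\alpha^2)$. The tangential Jacobian of $Y_n^{-1}$ along $\Sigma_{n-1}$ is therefore $1-\operatorname{div}_{\Sigma_{n-1}}v_n+O(\alpha^2)$. The linear term has conditional mean zero, so
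$$\mathbf E\operatorname{area}(\Sigma_n)\le C(1+C\alpha^2)^n .$$
By the Borel–Cantelli lemma, $\operatorname{area}(\Sigma_n)\le n^2(1+C\alpha^2)^n$ for all large $n$. By the first two claims, $\partial U$ is covered by $Cr_n^{1-d}\operatorname{area}(\Sigma_n)$ balls of radius $Cr_n$. ∎

### 4.3 Proof of Theorem 1.4

Let $\rho$ be the law of $\sum_{m\ge1}2^{-m}\eta_m$, where the $\eta_m$ are independent copies of $\eta$. It is symmetric and compactly supported. Its Fourier transform is a product of Bessel functions,
$$\hat\rho(k)=\prod_{i=1}^d\prod_{m\ge1}J_0(2^{-m}k_i).$$
Since $|J_0(x)|\le\min(1,C|x|^{-1/2})$, it decays faster than any power of $|k|$. Let $\rho_n$ be the image of $\rho$ under multiplication by $w_n$, and set
$$f_n=\mathbf 1_{U_n}*\rho_n .$$

*Step 1: $(f_n)$ is a martingale.* For each $x$, the conditional probability that $x\in U_n$, given the earlier stages, is the probability that $x+w_n\eta\in U_{n-1}$. Also, $\rho_{n-1}$ is the convolution of $\rho_n$ with the law of $w_n\eta$. Hence $\mathbf E[f_n\mid\xi_1,\dots,\xi_{n-1}]=f_{n-1}$.

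The function $f_0$ is smooth and deterministic. By Lemma 4.2, $f_n\to\mathbf 1_U$ boundedly off the null set $\partial U$. For small $\alpha$, all of the $f_n$ are supported in $B(0,3/2)$.

*Step 2: the increments are small.* Fix $\vartheta\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,3/2)$. For a test function $\psi$, put $\psi_n=\rho_n*(\vartheta\psi)$, so that $(f_n,\psi)=\int_{U_n}\psi_n$.

When $\xi^i_{n,j}$ varies, the boundary of $U_n$ moves with velocity $-(\nabla Y_n)^{-1}\partial v_n/\partial\xi^i_{n,j}$. This has size at most $Cw_n$ and vanishes outside the cube $Q_j=r_n(j+[-1,1]^d)$. By Lemma 4.2 and the Cauchy–Schwarz inequality,
$$|\nabla_{\xi_n}(f_n,\psi)|^2\le Cw_n^2\sum_j\Big(\int_{\Sigma_n\cap Q_j}|\psi_n|\Big)^2\le Cw_n^2r_n^{d-1}\int_{\Sigma_n}\psi_n^2 .$$
Tile $\mathbf R^d$ by cubes of side $w_n$. On each of them, use the Sobolev embedding $H^d\subset L^\infty$ and the area bound of Lemma 4.2. This gives
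$$\int_{\Sigma_n}\psi_n^2\le\frac C{w_n}\int(1+w_n^2|k|^2)^d\,|\hat\rho(w_nk)|^2\,|\widehat{\vartheta\psi}(k)|^2\,dk .$$
Since $w_nr_n^{d-1}=\alpha^{1-d}w_n^d$, we obtain the deterministic bound
$$|\nabla_{\xi_n}(f_n,\psi)|^2\le p_n(\psi):=C\alpha^{1-d}\int\frac{w_n^d}{(1+w_n|k|)^{d+1}}\,|\widehat{\vartheta\psi}(k)|^2\,dk .$$
The sum over $n$ of these multipliers is at most $C(1+|k|)^{-d}$. By (1.2) and duality,
$$\sum_np_n(\psi)\le C\alpha^{1-d}\|\vartheta\psi\|^2_{H^{-d/2}}\le C\alpha^{1-d}\operatorname{Var}(X,\psi).$$

Take $\alpha=(C'c^2)^{1/(d-1)}$ with $C'$ large. This is small enough for Lemma 4.2 if $c\le c_0$. Lemma 4.1 then applies to $\Delta_n(\psi)=\frac c{\sqrt2}(f_n-f_{n-1},\psi)$. It gives two copies of $X$ with
$$X^+-X^-=\sqrt2\,c\,(\mathbf 1_U-f_0). \tag{4.3}$$

*Step 3: removing $f_0$.* By (1.2), the function $g=\sqrt2\,cf_0$ belongs to the Cameron–Martin space of $X$. Let $X'$ be a copy of $X$, independent of everything so far. Propose a move to $X'+g$ or $X'-g$ with equal probabilities, and accept it according to the Metropolis rule for the law of $X$. The result $\tilde X'$ has the law of $X$, and $\tilde X'-X'=\sigma g$, where $\sigma\in\{-1,0,1\}$ is nonzero with positive probability.

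Let $(X'',\tilde X'')$ be $(X^-,X^+)$ if $\sigma=1$, be $(X^+,X^-)$ if $\sigma=-1$, and be $(X^+,X^+)$ if $\sigma=0$. Given $(X',\tilde X')$, each of $X''$ and $\tilde X''$ has the law of $X$. Therefore
$$\frac{X'+X''}{\sqrt2}\qquad\text{and}\qquad\frac{\tilde X'+\tilde X''}{\sqrt2}$$
both have the law of $X$. By (4.3), their difference is $\sigma c\,\mathbf 1_U$. The dimension bound follows from Lemma 4.2 and the choice of $\alpha$. ∎

## 5 Every fault is rough

We now return to the plane. The purpose of this section is to prove the two estimates behind the lower bound in Theorem 1.3. The first is probabilistic, and says that a GFF rarely has a visible step along a smooth arc. The second is deterministic, and says that a set which rarely has a sharp edge has a boundary of dimension greater than $1$. All constants are absolute unless stated otherwise.

### 5.1 Probes

Fix an integer $N\ge2$. For a dyadic scale $r$, write $w=r/N^2$. Let $I$ be a dyadic interval of length $r$, divided into $N$ equal parts. Consider continuous functions $g$ on $I$ which are linear on each part, and whose values $g_0,\dots,g_N$ at the nodes satisfy
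$$g_i\in\tfrac w{100}\mathbf Z,\qquad|g_1-g_0|\le3r/N,\qquad|g_{i+1}-2g_i+g_{i-1}|\le w. \tag{5.1}$$
A *probe at scale $r$* is a function of the form
$$\psi(x,y)=\mathbf 1_{x\in I}\big(\mathbf 1_{g(x)<y<g(x)+w}-\mathbf 1_{g(x)-w<y<g(x)}\big),$$
or such a function with $x$ and $y$ exchanged. It has integral zero. It is the divergence of the vertical vector field with component $-\mathbf 1_{x\in I}(w-|y-g(x)|)_+$. This vector field is bounded by $w$, and its support has area $2wr$.

Dyadic squares are taken to be half-open. A probe at scale $r$ is *attached* to a dyadic square of side $r$ if its support lies within distance $20r$ of the square. At most $e^{CN}$ probes are attached to each square. Indeed, there are polynomially many choices in $N$ for $I$, $g_0$ and $g_1$, and at most $201$ choices for each later value.

**Lemma 5.1.** *There is a constant $C_1$ such that the following holds when $N\ge C_1/c^2$. Let $h$ be a GFF on $D$, and let $B$ be a disk with $\overline B\subset D$. Call a square of side $r$* exceptional *if $|(h,\psi)|\ge cwr/4$ for some probe attached to it. Then there is $k_0$ such that, almost surely, for all large $n$ and all $z\in B$, the square of side $2^{-k}$ containing $z$ is exceptional for at most $n/8$ values of $k\in[k_0,n]$.*

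*Proof.* Choose $k_0$ so that all of the probes involved lie in a compact subset of $D$. We may assume that $h$ has zero boundary values.

Let $m=\lceil n/8\rceil$. Fix $m$ probes $\psi_i$ at distinct dyadic scales $r_1>\dots>r_m$, with widths $w_i$, and fix signs. Put
$$S=\sum_{i=1}^m\pm\frac{(h,\psi_i)}{w_ir_i}.$$
The $i$th test function in this sum is the divergence of a vector field $V_i$ with $|V_i|\le1/r_i$, whose support has area $2r_i^2/N^2$. Thus $|\langle V_i,V_j\rangle_{L^2}|\le2N^{-2}r_j/r_i$ for $i\le j$. By (2.1), $\operatorname{Var}S\le12\pi m/N^2$, and so
$$\mathbf P[S\ge cm/4]\le\exp(-c^2N^2m/C).$$

If the conclusion fails at $n$, then $S\ge cm/4$ for some choice of a square of side $2^{-n}$ meeting $B$, of $m$ of its ancestors (possibly including itself), and of a probe and a sign for each of them. The number of choices is at most $C_B4^n2^n(2e^{CN})^m\le C_Be^{C'Nm}$. If $c^2N$ is large enough, the probability of failure is at most $C_Be^{-m}$. The Borel–Cantelli lemma completes the proof. ∎

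Given a bounded Borel set $U\subset\mathbf R^2$, call a dyadic square of side $r$ *sharp* if $|(\mathbf 1_U,\psi)|\ge wr/2$ for some probe attached to it. Let $\partial^*U$ be the compact set of points all of whose neighborhoods meet both $U$ and its complement in positive area. The rest of this section is devoted to the following statement.

**Proposition 5.2.** *There is a constant $C_2$ with the following property. Let $B$ be an open disk which meets $\partial^*U$. Suppose that for all large $n$ and all $z\in B$, the square of side $2^{-k}$ containing $z$ is not sharp for at least $n/2$ values of $k\in[1,n]$. Then*
$$\dim_{\rm H}(B\cap\partial^*U)\ge1+\frac1{C_2N^2}.$$

### 5.2 Smoothing the boundary

We will approximate the boundary of $U$ at scale $r$ by solving a variational problem. Fix a closed disk $B'$ which contains a neighborhood of $\overline U$. For a finite family $\Gamma$ of closed Lipschitz curves in $B'$, let $E(\Gamma)$ be the set of points around which their total winding number is odd. For a positive weight $W$, put
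$$J(\Gamma)=\int_\Gamma W\,ds+\frac\varepsilon r\int_{E(\Gamma)\triangle U}W\,dz. \tag{5.2}$$

**Lemma 5.3.** *There is an absolute constant $\varepsilon>0$ such that the following holds whenever $\log W$ is $(6\varepsilon/r)$-Lipschitz. The functional $J$ has a minimizer $\Gamma$, and:*

1. *the length of $\Gamma$ in any disk of radius $10r$ is at most $Cr$;*
2. *for each $p\in\Gamma$ there is a probe $\psi$ at scale $r$, supported in $B(p,10r)$, with $|(\mathbf 1_{E(\Gamma)},\psi)|\ge\frac9{10}wr$.*

*Proof.* In this proof the constants do not depend on $\varepsilon$. We discard constant curves.

*Existence.* Deleting a closed curve of length $\ell$ changes $E(\Gamma)$ only inside its convex hull, whose area is at most $\ell^2$. If $\ell\le r/(10\varepsilon)$, then $W$ varies by a factor less than $2$ on this hull, and the deletion decreases $J$. We may therefore take a minimizing sequence with boundedly many curves, of bounded lengths. Along a subsequence these converge uniformly. Weighted length is lower semicontinuous, and winding numbers converge off the limiting curves. So a minimizer exists, and each of its curves has length greater than $r/(10\varepsilon)$. We parameterize them by arc length.

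*Arcs are nearly straight.* Consider a subarc of length $s\le1000r$. Let $\ell$ be the length of its chord, and let $t$ be its greatest distance from the chord. Normalize $W$ to equal $1$ at a point of the arc.

The nearest-point projection of the arc onto the chord is $1$-Lipschitz and surjective, and it changes $W$ by at most $C\varepsilon t/r$. Replacing the arc by the chord therefore saves at least $\frac12(s-\ell)-C\varepsilon st/r$ in weighted length. It changes $E(\Gamma)$ on a set of area at most $Cst$. By minimality, $s-\ell\le C\varepsilon st/r$. On the other hand, $s^2\ge\ell^2+t^2$, so $t^2\le2s(s-\ell)$. Combining these gives
$$t\le C\varepsilon s^2/r\qquad\text{and}\qquad s-\ell\le C\varepsilon^2s^3/r^2. \tag{5.3}$$

By (5.3), the chord of an arc of length $s$ and that of a subarc of length at least $s/2$ make an angle at most $C\varepsilon s/r$. Summing over dyadic scales, all chords of an arc of length at most $1000r$ make an angle at most $C\varepsilon$ with a single line. After exchanging coordinates if necessary, such an arc is the graph of a $2$-Lipschitz function $G$.

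*Strands are separated.* Let $p\in\Gamma$. We claim that $\Gamma$ visits $B(p,10r)$ only along the subarc of length $40r$ centered at $p$. Suppose that $q$ is another visit. The subarcs of length $200r$ centered at $p$ and $q$ have disjoint parameter intervals, since otherwise (5.3) would give $|p-q|>10r$. Their endpoints are
$$p^\pm=p\pm100re+O(\varepsilon r),\qquad q^\pm=q\pm100re'+O(\varepsilon r),$$
where $e,e'$ are unit vectors. We may label them so that $e\cdot e'\ge0$.

Replace the two arcs by the segments $[p^+,q^+]$ and $[p^-,q^-]$. The result is again a finite family of closed curves. We have removed length $400r$ and added at most $2(100\sqrt2+10+C\varepsilon)r<310r$. The set $E(\Gamma)$ changes only inside $B(p,120r)$. For small $\varepsilon$ this decreases $J$, a contradiction. The claim follows, and it implies the first assertion.

*The probe.* Within $B(p,10r)$, the family $\Gamma$ is part of the graph of $G$, traversed once. So near the graph, $E(\Gamma)$ is the region on one side of it. Let $I$ be the dyadic interval of length $r$ containing the first coordinate of $p$. Define $g$ by rounding the values of $G$ at the nodes to the nearest multiples of $w/100$.

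By (5.3), on any interval of length at most $2r/N$, the function $G$ differs from its linear interpolant by at most $C\varepsilon w$. For small $\varepsilon$, it follows that $g$ satisfies (5.1) and that $|g-G|\le w/10$. The corresponding probe is supported in $B(p,10r)$, and
$$|(\mathbf 1_{E(\Gamma)},\psi)|=\int_I(w-|g-G|)\,dx\ge\tfrac9{10}wr. \qquad∎$$

### 5.3 Proof of Proposition 5.2

Fix $\varepsilon$ as in Lemma 5.3, and write $r_k=2^{-k}$. Let $\delta=1/(CN^2)\le\varepsilon$, with $C$ chosen in Step 2, and put $s=1+\delta/2$. Suppose for contradiction that $\mathcal H^s(B\cap\partial^*U)=0$.

We will follow the minimum of (5.2) as $r$ decreases, while lowering the weight in two ways. We lower it slowly wherever squares are not sharp, and this will cost nothing. We lower it rapidly near a cover of $\partial^*U$, and this will cost little. The minimum will nevertheless tend to zero.

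*Step 1: the weights.* Let $R$ be a large absolute constant, chosen in Step 3. The disk $B$ contains density points of $U$ and of its complement. Slide a small square along a segment between two such points. We obtain $k_1$ and a square $S$, with center $z_0$ and side $\varrho=r_{k_1}$, such that
$$|U\cap S|=\tfrac12|S|\qquad\text{and}\qquad \overline{B(z_0,R\varrho)}\subset B .$$

Cover $\partial^*U\cap\overline{B(z_0,R\varrho)}$ by finitely many open disks $D_i=B(z_i,r_{k(i)})$, $i\ge1$, with $z_i\in B$. We may take $\sum_{i\geq1} r_{k(i)}^s$ as small as we like, and so all $k(i)$ as large as we like. Add the set $D_0=\mathbf R^2\setminus\overline{B(z_0,R\varrho)}$, with $k(0)=k_1+1$.

For $k>k_1$, let $P_k$ be the union of the squares of side $r_k$ which are not sharp, and let $F_k=\bigcup_{k(i)\le k}D_i$. Define
$$\chi_k(z)=\Big(1-\frac{\operatorname{dist}(z,P_k)}{r_k}\Big)_+,\qquad\zeta_k(z)=1\wedge\Big(2-\frac{\varepsilon\operatorname{dist}(z,F_k)}{r_k}\Big)_+,$$
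$$W_{k_1}(z)=e^{-\varepsilon|z-z_0|/\varrho},\qquad W_k=2^{-\delta\chi_k-2\zeta_k}\,W_{k-1}.$$
By induction, $\log W_k$ is $(6\varepsilon/r_k)$-Lipschitz. Let $J_k$ be the functional (5.2) with $r=r_k$ and $W=W_k$, and let $m_k$ be its minimum.

*Step 2: the loss in one step.* Put $O_k=\{\zeta_k>0\}$. We claim that
$$m_{k-1}-m_k\le\frac C{r_k}\int_{O_k}W_k. \tag{5.4}$$

Let $\Gamma$ minimize $J_k$, and write $\mathcal M=E(\Gamma)\triangle U$ and $r=r_k$. Off $O_k$ we have $W_{k-1}\le(1+\delta\chi_k)W_k\le\frac32W_k$. On $O_k$ we have $W_{k-1}\le8W_k$. Using $\Gamma$ as a competitor for $J_{k-1}$, and recalling that $r_{k-1}=2r$, we get
$$m_{k-1}-m_k\le\delta\int_\Gamma\chi_kW_k\,ds-\frac\varepsilon{4r}\int_{\mathcal M}W_k+8\int_{\Gamma\cap O_k}W_k\,ds+\frac{4\varepsilon}r\int_{O_k}W_k. \tag{5.5}$$

Suppose that $p\in\Gamma$ and $\chi_k(p)>0$. Then the probe given by Lemma 5.3 is attached to a square which is not sharp. Comparing its pairings with $\mathbf 1_{E(\Gamma)}$ and with $\mathbf 1_U$ gives
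$$|\mathcal M\cap B(p,10r)|\ge\Big(\frac9{10}-\frac12\Big)wr=\frac{2r^2}{5N^2}.$$
Hence $W_k(p)\le CN^2r^{-2}\int_{\mathcal M\cap B(p,10r)}W_k$. Integrate this over such $p$ and use the length bound of Lemma 5.3. We obtain
$$\int_\Gamma\chi_kW_k\,ds\le\frac{CN^2}r\int_{\mathcal M}W_k .$$
We choose $\delta=1/(CN^2)$ so that the first two terms on the right of (5.5) have nonpositive sum.

The set $O_k$ is a union of disks of radius $2r/\varepsilon$, so $|O_k\cap B(p,r)|\ge r^2/C$ for each $p\in O_k$. The same integration therefore bounds the third term in (5.5) by $Cr^{-1}\int_{O_k}W_k$. This proves (5.4).

*Step 3: the total loss.* For $k\ge k(i)$, let $O_k^i$ be the set of points at distance less than $2r_k/\varepsilon$ from $D_i$. Then $O_k$ is the union of these sets, and $O_k^i$ decreases with $k$. On $O^i_k$ we have $\zeta_j=1$ for $k(i)\le j<k$. Thus $W_k\le4^{-(k-k(i))}W_{k(i)-1}$ there. Summing (5.4) gives, for every $n>k_1$,
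$$m_{k_1}-m_n\le\sum_{i\ge0}\frac C{r_{k(i)}}\int_{O^i_{k(i)}}W_{k(i)-1}. \tag{5.6}$$

The term $i=0$ is $\varrho$ times a quantity which depends only on $R$ and tends to zero as $R\to\infty$. We choose $R$ so that this term is at most $\varepsilon\varrho/20$.

For $i\ge1$, the set $O^i_{k(i)}$ is a disk of radius at most $3r_{k(i)}/\varepsilon$, on which $W_{k(i)-1}\le CW_{k(i)-1}(z_i)$. The hypothesis of the proposition gives
$$W_n(z)\le2^{-\delta(n/2-k_1)}\qquad\text{for } z\in B\text{ and large } n .$$
So the $i$th term in (5.6) is at most $C_\varrho\,r_{k(i)}^{1+\delta/2}$, where $C_\varrho$ does not depend on the cover. We choose the cover so that these terms sum to at most $\varepsilon\varrho/20$. Then
$$m_n\ge m_{k_1}-\varepsilon\varrho/10\qquad\text{for all } n>k_1. \tag{5.7}$$

*Step 4: the first and last scales.* We first show that $m_{k_1}\ge\varepsilon\varrho/5$. On $S$ we have $W_{k_1}\ge\frac12$. If a family $\Gamma$ has length at least $\varrho/4$ in $S$, then $J_{k_1}(\Gamma)\ge\varrho/8$, which suffices.

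Otherwise, at least three quarters of the horizontal segments across $S$ miss $\Gamma$, and the same holds for the vertical segments. The union of these segments is connected and covers at least $15/16$ of $S$. The function $\mathbf 1_{E(\Gamma)}$ is constant on it. Hence $|(E(\Gamma)\triangle U)\cap S|\ge\frac7{16}\varrho^2$, and again $J_{k_1}(\Gamma)\ge\varepsilon\varrho/5$.

Next we show that $m_n\to0$. The compact set $\partial^*U$ lies in the open set $O=\bigcup_{i\ge0}D_i$. Take a fine square grid, and let $P$ be the union of the closed squares in which $U$ has full measure. The function $\mathbf 1_U$ is almost everywhere constant on any connected union of closed squares which avoids $\partial^*U$. If the grid is fine enough, it follows that $\partial P\subset O$, and that $P\triangle U\subset O$ up to a null set.

On $O$ we have $W_n\le4^{-(n-\max_ik(i))}$ for large $n$. Using the fixed polygonal curves which form $\partial P$ as a competitor, we get $m_n=O(4^{-n}2^n)$.

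This contradicts (5.7). Hence $\mathcal H^s(B\cap\partial^*U)>0$, which proves the proposition. ∎

## 6 Proof of Theorem 1.3

For the upper bound, first suppose that $c\le c_0$. Apply Theorem 1.4 to the zero-boundary GFF on $B(0,3)\subset\mathbf R^2$. When $\sigma\ne0$, the two fields have the fault $\partial U$, of throw $c$ and dimension at most $1+Kc^4$. For $c_0<c\le2\pi$, the reversal coupling, mapped conformally to a disk, gives $\mathfrak d(c)\le3/2$ by (1.1). This suffices after increasing $K$.

For the lower bound, take any coupling of two GFFs on $D$, and set $N=\max(2,\lceil C_1/c^2\rceil)$. Since $c\le2\pi$, we have $N\le C/c^2$. Almost surely, the conclusion of Lemma 5.1 holds for both fields and for every disk with rational center and radius whose closure lies in $D$.

On this event, suppose that $\tilde h-h=a+c\mathbf 1_U$ has a fault $A$, and choose such a disk $B$ which meets $A$. Note that $A\cap B=\partial^*U\cap B$. Probes have integral zero, so
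$$(\tilde h,\psi)-(h,\psi)=c\,(\mathbf 1_U,\psi)$$
for every probe supported in $D$. A sufficiently small sharp square meeting $B$ is therefore exceptional for at least one of the two fields.

By Lemma 5.1, for all large $n$ and all $z\in B$, the square of side $2^{-k}$ containing $z$ is sharp for at most $k_0+n/4$ values of $k\in[1,n]$. So the hypothesis of Proposition 5.2 holds, and
$$\dim_{\rm H}A\ge1+\frac1{C_2N^2}\ge1+\frac{c^4}K. \qquad∎$$
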